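# Error-Free Universal Computation without Cooperation in the Two-Dimensional abstract Tile-Assembly Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional abstract Tile-Assembly Model (aTAM) has long been believed unable to compute at temperature 1, where one matching glue suffices to attach a tile. This paper shows that it can, once a set of assembly sequences of probability zero is permitted to give no answer. For every Turing machine and input we build a singly seeded temperature 1 system in which no producible assembly contains a wrong answer. If the machine halts after $t$ steps, the correct answer appears with probability 1, in expected time $t^2\,\mathrm{polylog}\,t$. The system does not depend on $t$. We also build temperature 1 systems which, with probability $1-\varepsilon$, grow forever into an exactly specified non-semilinear shape and paint a fractal of any prescribed rational dimension between 1 and 2. The main tool is a monotone circuit that simulates itself.

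## 1 Introduction

In Winfree's aTAM [16], square tiles attach one at a time to a growing assembly. The model is Turing universal, and the usual proof draws on two resources. One is room, a solid region in which to lay out the tape. The other is cooperation: a tile can be required to match two neighbours, and so combine information from both. Each was thought necessary. Becker, Hader and Patitz [4] overturned the first belief, using self-simulation to strictly assemble discrete self-similar fractals. Their systems are cooperative. This paper applies self-simulation to the second belief.

The evidence for that belief is substantial. Doty, Patitz and Summers [6] conjectured that directed temperature 1 systems in the plane produce only semilinear sets. This was proved by Meunier and Regnault [12], using the pumping lemma of Meunier, Regnault and Woods [13]. Ivanov and Regnault [11] gave a linear bound on the extent of finite directed assemblies. For systems that need not be directed, Meunier and Woods [14] ruled out intrinsic universality and Turing machine simulation confined to a rectangle.

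Universality returns if the model is changed, for instance by adding a second layer [5] or synchronous attachment [3]. In the unchanged model, the closest earlier result is due to Cook, Fu and Schweller [5, Theorem 9]. Given a time bound $t$, they simulate a machine with error probability $\varepsilon$ using $O(\log t+\log(1/\varepsilon))$ tile types. Furcy and Summers [9] study squares in a similar probabilistic setting. In [5] each bit is misread with a fixed probability, so some producible assemblies carry wrong results, and a fixed tile set is reliable only for a bounded time.

We remove both limitations. Our systems never give a wrong answer, whatever the order of attachment. They need no time bound, and they answer with probability 1. Their expected time is within a polylogarithmic factor of the $t^2$ attachments of the usual cooperative zig-zag simulation.

Several ingredients come from earlier work. Reading a bit by a race between two paths is from [5], and checking a guess by blocking a path is familiar from snake tiling problems [2, 8]. Replicated computation is due to von Neumann [15], and error correction by a hierarchy of self-simulations to Gács [10]. We obtain self-simulation from the recursion theorem, following Durand, Romashchenko and Shen [7]. As in [4], the hierarchy grows from a finite seed.

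Gács's theorem does not suffice here, because his automaton reaches wrong states on rare runs, and every rare run would be a producible assembly. We instead construct a *monotone* self-simulating circuit, in which faults can destroy information but never create it. We then make the tiles respect this monotonicity.

Our systems have exceptional terminal assemblies with no answer. Whether temperature 1 can compute when *every* terminal assembly must contain the answer is not settled here.

## 2 Overview of the Concepts

### 2.1 The aTAM at temperature 1

A *tile type* is an unrotatable unit square with a glue, possibly null, on each side. A *system* consists of a finite tile set and a finite connected seed assembly in $\mathbb Z^2$. It is *singly seeded* if the seed is one tile. A tile may attach at an empty cell if one of its non-null glues matches the abutting glue of a neighbour. Mismatches on other sides are allowed.

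An assembly is *producible* if it results from a finite or infinite sequence of attachments, and *terminal* if, in addition, nothing can attach to it. A system is *directed* if it has exactly one terminal assembly.

### 2.2 Random assembly

We use the standard dynamics with equal concentrations [1, 5]: every possible attachment occurs at rate 1. The *outcome* is the limit assembly, which is almost surely terminal.

Let $M$ be a deterministic one-tape Turing machine and $w$ an input. A system with two *answer* tile types, YES and NO, is **sound** for $(M,w)$ if YES occurs in a producible assembly only when $M$ accepts $w$, and NO only when $M$ rejects $w$. Soundness concerns all assembly sequences and involves no probability.

### 2.3 Shapes

A subset of $\mathbb Z^2$ is *semilinear* if it is a finite union of sets $a+\mathbb N b+\mathbb N c$. The *ζ-dimension* of $P\subseteq\mathbb Z^2$ is $\limsup_R \log|P\cap[-R,R]^2|/\log R$.

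## 3 Overview of the Results

Throughout, $w$ has length $n\ge2$, including a final end marker. Implied constants may depend on $M$. All constructions are effective, two-dimensional and at temperature 1.

### 3.1 Computation with probability one

**Theorem 1.** *For every $M$ and $w$ there is a singly seeded system with $n\,\mathrm{polylog}\,n$ tile types that is sound for $(M,w)$. If $M$ halts on $w$ within $t\ge n$ steps, then an answer tile appears with probability 1, in expected time at most $t^2\,\mathrm{polylog}\,t$.*

This system keeps growing after it has answered. If speed is of no concern, a much simpler system also stops.

**Theorem 2.** *For every $M$ and $w$ there is a singly seeded system with $O(n)$ tile types that is sound for $(M,w)$, and whose finite terminal assemblies all contain an answer tile. If $M$ halts on $w$, the outcome is finite with probability 1.*

In particular, it is undecidable whether a temperature 1 system stops almost surely.

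### 3.2 A fixed tile set

The main component of Theorem 1 is a tile set that takes its input from the seed. With $M$ universal, one tile set serves for all computations and all failure probabilities.

**Theorem 3.** *For every $M$ there is a tile set with the following property. For every $w$ and $0<\varepsilon<1/2$ there is a seed of $n\,\mathrm{polylog}(n/\varepsilon)$ tiles such that the system is sound for $(M,w)$. If $M$ halts on $w$ within $t\ge n$ steps, then with probability at least $1-\varepsilon$ the outcome contains an answer tile and has at most $t^2\,\mathrm{polylog}(t/\varepsilon)$ tiles.*

### 3.3 Aperiodic shapes and fractal patterns

The semilinearity theorem for directed systems fails as soon as certainty is relaxed to probability $1-\varepsilon$, for both strict and weak self-assembly.

**Theorem 4.** *For every rational $0<\alpha<1$ and every $\varepsilon>0$ there are a singly seeded system with some tile types coloured black, a non-semilinear shape $S$, and a set $P$ of ζ-dimension $1+\alpha$, such that:*

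1. *no producible assembly has a black tile outside $P$;*
2. *with probability at least $1-\varepsilon$, the outcome has domain exactly $S$ and its black tiles occupy exactly $P$.*

Section 5 introduces the tile gadgets and proves Theorem 2. Section 6 constructs the circuit. Sections 7, 8 and 9 prove Theorems 3, 1 and 4.

## 4 Definitions and Notations

Let $\Lambda=\{(x,j)\in\mathbb Z\times\mathbb N: x\equiv j \pmod 2\}$. Its elements are *sites*. The site $(x,j)$ lies in *row* $j$, and its *predecessors* are $(x\pm1,j-1)$. Bit vectors are ordered coordinatewise, and *monotone* means order-preserving.

Consider a radius 1 cellular automaton started on finitely many non-blank cells, such as a Turing machine. We draw its *tableau* on $\Lambda$ using two rows per step. An even row holds the state of cell $i$ at $x=2i$. The next row holds the pair of states of cells $i$ and $i+1$ at $x=2i+1$.

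Only a finite interval of each row is drawn. It grows by one site at each end per row, and its end symbols are marked. Each symbol is thus determined by its two predecessors, or by a single marked one. We encode symbols in *one-hot* form, with one bit per possible symbol, and undrawn sites as 0. Every bit is then an OR of ANDs of bits of the predecessors, so the tableau obeys a monotone rule.

## 5 Reading and Writing without Cooperation

### 5.1 Walkers

Fix $H\ge3$. The lines $y=jH$ are *base lines*, and the columns of $\mathbb Z^2$ are grouped into consecutive *pairs*. A path travelling along a base line crosses a pair by an *arch of height $h$* if it goes $h$ cells up, one cell forward and $h$ cells down. We use five moves.

- A *flat* is an arch of height 0.
- A *tower* is an arch of height $H-1$.
- A *dip* is an arch of height $-1$. Its two low cells form the *socket* of the pair.
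- In a *race*, one tile starts both a dip and an arch of height $H-2$. They compete for the same final cell. The tile placed there records the winner, and only that tile continues the path.
- In a *turn*, the path enters a pair, climbs $H$ cells, and leaves along the next base line in the opposite direction.

A tower fills the socket of the same pair on the next base line.

```
 .  a  a  .
 .  a  a  .     a: the arch of a race
 .  a  a  .
 >  s  f  >     base line; s starts the race, f is contested
 .  *  *  .     socket: holds the dip, or the top of the tower
 .  t  t  .
 .  t  t  .     t: a tower on the previous base line
 .  t  t  .
 <  t  t  <     previous base line (H = 5)
```

A *walker* is a finite automaton that chooses moves and learns the result of each race. It compiles into tile types, one for each state and position within a move. Each type has one input side, whose glue names that type, and its output glues name its successors. The input side of a placed tile is always covered, so only the intended attachments can occur.

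Random assembly then has the following equivalent description. Give each directed edge of the grid an independent exponential *clock* of mean 1. When an output glue appears on an edge, the matching tile is placed after that edge's clock time, if its cell is still empty.

A race is *slow* if the 3 clocks of its dip add up to at least the $2H-3$ clocks of its arch. This event is defined whether or not the race is run. Distinct races are slow independently, with a common probability in $(0,1)$ that tends to 0 as $H$ grows.

A walker *writes* 0 with a tower and 1 with a flat. It *reads* a pair with a race, obtaining 1 if the dip wins and 0 otherwise. The definitions give:

**Lemma 1.** *In every assembly sequence, a pair whose socket is occupied reads 0. An unobstructed race reads 1 unless it is slow.*

So errors only turn 1 into 0. However, a pair that was never written has a free socket and can read 1. A sound walker must never treat such a pair as data.

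Pairs are grouped into consecutive *slots* of equal width. *Sweep* $j$ is the part of the path on the line $y=jH$. It alternately reads and writes slots, the slots it reads lying above those written by sweep $j-1$. The towers of sweep $j-1$ come earlier on the path, so they are complete before sweep $j$ begins.

### 5.2 Proof of Theorem 2

Take $H=3$, and let a slot hold one symbol of the tableau of $M$ in one-hot form. An *attempt* starts by writing the first row, which is hard-coded in $O(n)$ tile types.

Each later sweep starts above the last slot written. After reading a symbol, it writes the symbol of the next row determined by the last two symbols read, or by the first one alone. After reading the marked symbol at the far end, it writes the two remaining symbols of the row, crossing the slot between them by flats, and turns.

If the walker reads a halting state, it places the answer tile and stops. If a slot reads as all zeros, it turns and starts a new attempt on the next base line.

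By induction, every slot read has been written with the correct symbol. By Lemma 1, it reads either as that symbol or as zero. Hence the system is sound. Only the dips of races can be blocked, so the walker stops only by answering.

If $M$ halts, each attempt lasts a bounded number of moves and succeeds with the same positive probability. Almost surely one succeeds, and then only finitely many losing branches remain to be placed. ∎

## 6 A Self-Simulating Monotone Circuit

An attempt above succeeds with exponentially small probability. We now construct a monotone rule on $\Lambda$ that keeps computing when sites are set to zero at a constant rate.

### 6.1 Blocks, states and runs

Fix a rational $0<\alpha<1$, which matters only for Theorem 4. Let $q$ be a large multiple of 4 and of the denominator of $\alpha$. Put $Q=2^q$ and $U=Q^2$.

For $(X,J)\in\Lambda$, the *block* $B(X,J)$ consists of the sites $(x,j)$ with local coordinates
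$$u=x-QX\in[-Q,Q),\qquad v=j-U(J-1)\in[1,U].$$
The blocks partition $\Lambda$ like a brick wall, with $B(X,J)$ resting on $B(X\pm1,J-1)$. Each has $N=QU$ sites, except that the blocks with $J=0$ have only their top row. The *address* of $(x,j)$ is $(x \bmod 2Q,\ j\bmod 2U)$. It determines $(u,v)$.

A *state* has $b=O(q)$ bits. Its address field uses *dual rail*, meaning that each bit is stored with its complement. Its data field has a size independent of $q$, and contains:

- a lane bit and a message bit;
- three *flags*, called yes, no and paint;
- a tableau symbol of the payload described below;
- one input bit for each letter.

A *layout* assigns to each address a monotone map $\varphi$ from two data fields to one. We will construct a layout and a monotone rule $F:\{0,1\}^b\times\{0,1\}^b\to\{0,1\}^b$ with the following property.

> **(F)** Suppose each predecessor of a site has an address field that is either zero or correct. If both fields are zero, $F$ returns 0. Otherwise $F$ returns the site's address, together with that address's map $\varphi$ applied to the two data fields.

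A *source* $s$ assigns to each site a state whose address field is zero or correct. The *run* with source $s$ and set of *faults* $E\subseteq\Lambda$ is the function $c$ that is 0 on $E$ and elsewhere satisfies
$$c(x,j)=F\big(c(x-1,j-1),\,c(x+1,j-1)\big)\vee s(x,j).$$
Here $c$ is taken to be 0 below row 0.

### 6.2 The payload

The *payload* is a cellular automaton that receives $w$, runs $M$ on it, and replays it slowly for the next level of the hierarchy. Write $w=w_1\cdots w_n$, and let $w_0=\triangleright$ be a new letter.

The payload has a tape and a queue, and its cell 0 *displays* the front of the queue. It starts at the site $(0,2)$ with only $\triangleright$ in the queue. From the next step on, cell 0 takes one letter per step from the input bits of its site, until it has received the end marker.

Each letter travels right to the first vacant tape cell. There it is stored and copied onto the queue track, where it moves towards cell 0 whenever the next cell is vacant. Once the end marker is stored, $M$ starts. If $M$ halts, the payload raises the flag yes or no accordingly.

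The displayed letter is dropped just after each row $j\equiv0\pmod{2U}$, which the address identifies. The letter $w_i$ enters the queue by row $O(i)$ and stays within a bounded distance of $w_{i-1}$. For large $U$ it is therefore displayed throughout the block $B(0,2i+2)$.

Let $\mathrm{src}(\triangleright)$ be the state holding the address of $(0,2)$, the payload's starting symbol and the paint flag. For any other letter $a$, let $\mathrm{src}(a)$ have only the input bit of $a$ set. When nothing is displayed, $\mathrm{src}$ is 0.

### 6.3 The layout

Suppose we have a monotone circuit of size $O(Q^{1/2})$ for $F$. The following layout makes each block evaluate it five times.

**Registers.** For even $\ell$, *lane* $\ell$ consists of the sites $(\ell,v)$ with $v$ even and $(\ell+1,v)$ with $v$ odd. A one-bit *register* occupies a lane, along which the lane bit is copied upward. A *packet* is a group of $b$ registers.

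A block has five left input packets, five right input packets, and five *replicas*. Each replica owns some work registers and two output packets. They are placed as follows.

- The left input packets use lanes in $(-9Q/16,-Q/2)$, and the right input packets use lanes in $(Q/2,9Q/16)$.
- The output packets of replica $i$ use the lanes of left input packet $i$ shifted by $Q$, and those of right input packet $i$ shifted by $-Q$.
- Work registers use lanes in $(0,Q/4)$.

These lanes are distinct, and each input lane continues an output lane of a block below. In row $v=1$, input registers inherit their values and all other registers are 0. The payload's display, if there is one on lane 0, acts as a read-only register for each letter.

**Instructions.** An instruction has the form $Y\leftarrow Y\vee Y'$, $Y\leftarrow Y\wedge Y'$ or $Y\leftarrow1$. The register $Y$ belongs to a replica, and $Y'$ belongs to the same replica, an input packet or the display. Instruction number $i\ge1$ starts in row $2Qi$. The message bit carries $Y'$ diagonally to the lane of $Y$, where the operation is applied. This takes fewer than $2Q$ rows, so different messages never meet.

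Each replica in turn executes the same program. It computes the OR $a$ of the five left packets and the OR $a'$ of the five right packets. It then copies
$$F(a,a')\vee\mathrm{src}(\text{display})$$
into both of its output packets. This needs $O(Q^{1/2})$ lanes and $O(Q^{3/2})$ rows. For large $q$, everything fits and is finished before row $U/2$.

**Flags.** Let $V=\{U/2+1,\dots,U/2+U^\alpha\}$. In the rows $v\in V$, a site on the lane of a flag bit of an output packet raises that same flag if the register holds 1. Flags are not inherited from predecessors.

Every site also applies the rule of the payload's tableau. All unspecified bits are 0. Each of these operations is monotone.

### 6.4 The fixed point

For a program $e$, define a circuit $C(e,q)$ as follows. For each of the two predecessors, it runs $e$ on $q$, the side, and that predecessor's address. It does so with the usual tableau circuit for $Q^{1/4}$ steps of a universal machine, written in dual rail so as to be monotone. The intended output is the successor's address and the name of its map $\varphi$ in one-hot form. There are only a constant number of possible maps.

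Each output bit is ANDed with the test that every dual-rail pair of that predecessor's address contains a 1. The results for the two sides are ORed. Finally, the new data field is the OR over all $\varphi$ of the name bit of $\varphi$ ANDed with the value of $\varphi$.

This circuit is monotone, has size $O(Q^{1/2})$, and its $i$-th gate is computable in time polynomial in $q$ and $|e|$. Apply Section 6.3 to it. Finding the map $\varphi$ at a given address requires only arithmetic and the instruction in progress in that row. So one algorithm, given $e$, $q$, a side and an address, returns the successor's address and map in time polynomial in $q$ and $|e|$.

By the recursion theorem, some program $e$ runs this algorithm on its own text. Its running time is polynomial in $q$, and hence below $Q^{1/4}$ for large $q$. Fix such $e$ and $q$, and let $F$ be the function computed by $C(e,q)$. Then (F) holds for a layout whose replicas compute $F$ itself.

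### 6.5 The hierarchy

Fix $w$ and an integer $K\ge0$. We define a source $s_k$ for each *level* $k\ge0$. Unspecified values are 0.

- For $k>K$, put $s_k(0,2i+2)=\mathrm{src}(w_i)$ for $0\le i\le n$.
- The source $s_K$ occupies the sites $0\le x\le 2n+2$ of row 0. It holds their addresses and a loaded payload, with tape $w$ and queue $\triangleright\triangleright w$. The first $\triangleright$ is dropped at once.
- For $k<K$, the source $s_k$ encodes $s_{k+1}$ in row 0. Whenever $s_{k+1}(X,0)\ne0$, all sites of $B(X,0)$ receive their addresses, and all its output packets hold $s_{k+1}(X,0)$.

Let $D_k$ be the run with source $s_k$ and no faults. For $k\ge K$ it contains the payload's tableau, and for $k<K$ it contains no payload. By Section 6.2, for every $k$ and every $J\ge1$,
$$\mathrm{src}\big(\text{display of }B(X,J)\text{ in }D_k\big)=s_{k+1}(X,J).\tag{1}$$

Let $A$ be the set of integers $j$ such that the base $U$ expansion of $j-1$ is a 1 followed by more than $K$ digits, all in $[U/2,\ U/2+U^\alpha)$.

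**Lemma 2.** *In $D_0$, the flag yes occurs only if $M$ accepts $w$, the flag no occurs only if $M$ rejects $w$, and the flag paint occurs only in rows belonging to $A$.*

*Proof.* We claim that in $D_k$ the output packets of $B(X,J)$ never exceed $D_{k+1}(X,J)$. For $J=0$ this holds by the definition of the sources.

For $J\ge1$, the input packets are at most $D_{k+1}(X\pm1,J-1)$ by induction. By (F), each site either follows the layout or receives 0 from $F$. So no register exceeds the value that the program would give it on these inputs. By (1), the resulting bound on the outputs is $D_{k+1}(X,J)$.

A flag in row $j$ of $D_k$ therefore has one of three origins. It comes from the payload, or from $\mathrm{src}(\triangleright)$ with $k>K$ and $j=2$, or from the same flag in a row $J\ge1$ of $D_{k+1}$ with
$$j-1=U(J-1)+(v-1),\qquad v\in V.\tag{2}$$
In the last case $J<j$. Tracing a flag upward thus ends in one of the first two cases, which gives the lemma. ∎

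### 6.6 Faults

Given $E_0\subseteq\Lambda$, let $E_{k+1}$ be the set of $(X,J)$ such that $B(X,J)$ contains at least two sites of $E_k$. Let $c_k$ be the run with source $s_k$ and faults $E_k$. Put
$$\Delta(L)=\{(x,j)\in\Lambda: j\le L,\ |x|\le j+2n+2\},\qquad L_0=(2n+2)U.$$
If $k\ge K$ and $E_k$ misses $\Delta(L)$, then $c_k=D_k$ up to row $L$, because $D_k$ vanishes outside $\Delta(L)$ in those rows.

**Lemma 3.** *Suppose that $E_k$ misses $\Delta(L_0)$ for every $k\ge K$. Then, for every $k\ge0$, a flag in row $J\ge1$ of $c_{k+1}$ also occurs in $c_k$ in every row $j$ given by (2).*

*Proof.* Fix $k$. We show by induction on $J$ that, whenever $c_{k+1}(X,J)\ne0$, the block $B(X,J)$ has two properties in $c_k$.

(a) At least three replicas hold at least $c_{k+1}(X,J)$ in both output packets, in all rows $v\ge U/2$ of the block.

(b) Every non-faulty site of the top row with $|u|\le3Q/4$ has its address.

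Such a block contains at most one fault. For $J=0$, both properties follow from the definition of $s_k$. Let $J\ge1$, and put $a=c_{k+1}(X-1,J-1)$ and $a'=c_{k+1}(X+1,J-1)$.

*Addresses.* Suppose $a\ne0$. The lower left block has at most one fault and satisfies (b). Hence every non-faulty site of row $v=1$ with $|u+Q/2|<Q/4$ has a predecessor with an address, and so has its own.

Now take a non-faulty site with $v\ge2$, $|u|\le3Q/4$ and $|u+Q/2|\le Q/8+v$. Choose an upward path to it that starts in row 1, within $Q/8+2$ of $-Q/2$, and stays in $|u|\le3Q/4+1$. Shift all but its last site sideways by 2, so that it arrives through the other predecessor. The two paths share only their last site, so one of them avoids the fault and delivers the address.

This covers the non-faulty sites of the left input lanes, and all non-faulty sites with $v\ge2Q$ and $|u|\le3Q/4$. The case $a'\ne0$ is symmetric.

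If $s_{k+1}(X,J)\ne0$, then $k\ge K$ and the block is some $B(0,2i+2)\subseteq\Delta(L_0)$. There $c_k=D_k$, so every site has its address and (1) holds. Since $F(0,0)=0$, at least one of these three cases applies. This proves (b), and shows that every non-faulty site involved in an instruction follows the layout.

*Data.* The fault, if there is one, lies on at most one lane and at most one message. Charge it to the input packet or replica that owns the lane, and to the replica whose instruction uses the message. At most two of these objects are charged.

If $a\ne0$, three left packets enter the block holding at least $a$, by induction. One of them is uncharged and keeps its value. The same holds on the right. At least three replicas are uncharged, and by monotonicity each of them outputs at least
$$F(a,a')\vee s_{k+1}(X,J)=c_{k+1}(X,J).$$
This proves (a). The lanes of these replicas are fault-free, so they raise the flags in all rows $v\in V$. ∎

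**Lemma 4.** *Suppose that sites belong to $E_0$ independently, each with probability at most $1/(2N^2)$. Given $w$ and $\varepsilon$, one can choose $K$ so that $s_0$ has width $n\,\mathrm{polylog}(n/\varepsilon)$ and the following hold together with probability at least $1-\varepsilon/2$.*

1. *The flag paint occurs in $c_0$ in every row of $A$.*
2. *If $M$ halts on $w$ within $t\ge n$ steps, then yes or no occurs in $c_0$ by row $t\,\mathrm{polylog}(t/\varepsilon)$.*

*Proof.* Blocks are disjoint, so sites belong to each $E_k$ independently. The corresponding probability bounds satisfy $p_{k+1}\le N^2p_k^2$, and hence $N^2p_k\le2^{-2^k}$.

Take the least $K$ with $|\Delta(L_0)|\sum_{k\ge K}2^{-2^k}\le\varepsilon/4$. Then $2^K=O(\log(n/\varepsilon))$, and $s_0$ has width $O(Q^Kn)$, as required. The hypothesis of Lemma 3 fails with probability at most $\varepsilon/4$. When it holds, $c_k(0,2)$ carries the paint flag for every $k>K$. Repeated use of Lemma 3 gives the first claim.

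For the second claim, the answer flag occurs in each $D_k$ with $k\ge K$ by some row $L=O(t)$. Take the least $k\ge K$ with $|\Delta(L)|2^{-2^k}\le\varepsilon/4$, so that $2^k=O(\log(t/\varepsilon))$. Except with probability $\varepsilon/4$, the flag also occurs in $c_k$. Lemma 3 carries it down to $c_0$ by row $U^kL=t\,\mathrm{polylog}(t/\varepsilon)$. ∎

## 7 From the Circuit to a Tile Set

A walker that evaluates $F$ must carry on through arbitrarily many failed reads. It can therefore miss the end of a row and read unwritten slots, which would break soundness. We prevent this with a *guard*, which physically stops a walker that reaches the end of a row while still trusting what it reads. A widening *margin* makes it unlikely that a guard is ever reached.

### 7.1 The sweeper

A slot has $b$ data pairs and three further pairs, called guard, margin and void. Sweep $j$ runs east if $j$ is even and west if $j$ is odd. It writes the slots whose index $i$ has the parity of $j$.

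Slot $i$ represents the site $(i,j)$ for even $j$, and $(i+2,j)$ for odd $j$. With this convention, the last two slots read before a slot is written represent its two predecessors.

Each sweep $j\ge1$ starts above the last slot written by sweep $j-1$, in *trusting* mode. It treats slots as follows, crossing unused pairs by flats.

- **Reading in trusting mode.** It reads the data and the margin, and crosses the guard by a dip alone. After completing the slot, it places an answer tile and stops if the data carries the flag yes or no. Otherwise, if the margin read 1, it changes to *leaving* mode.
- **Reading in leaving mode.** It reads only the void pair and takes the data to be 0. After the void pair has read 1 twice, it writes one more slot and turns.
- **Writing.** The data is $F$ applied to the values of the two predecessors, a missing one counting as 0. The guard is 0 in the first written slot and 1 in the others. The void bit is 0. The margin is 1 exactly when all data read so far in this sweep has been 0.

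We call this walker the *sweeper*. It *crashes* if its dip at a guard is blocked.

Let $E_0$ be the set of sites $(x,j)$ such that a race over some pair of the corresponding slot would be slow in sweep $j+1$. These events are independent. Fix $H$ so that each has probability at most $p=\min\{1/(2N^2),1/1000\}$. The tile set now depends only on $M$ and $\alpha$.

The seed is sweep 0 together with its turn. Suppose that $s_0$ is supported in $|x|\le r$, with $r$ even, and let $g=\lceil\log_2(16/\varepsilon)\rceil$. The seed writes $s_0$ in the even slots $|i|\le r+2g+4$. Its margin is 1 exactly in the slots $i<-r$, and its guard and void bits are as above. The seed is a path, built from a constant number of extra tile types whose internal glues are never exposed.

### 7.2 Proof of Theorem 3

*Soundness.* Consider any assembly sequence. A trusting sweep starts above a written slot. It cannot complete the slot that the previous sweep wrote first, because the guard blocks it. So it only uses data from written slots.

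By Lemma 1, each value used is at most the value written. By induction on the sweeps and monotonicity of $F$, all values are at most those of $D_0$. Lemma 2 gives soundness.

This argument remains valid if other tiles are placed in the sweeper's way. They may stop it or alter its races, but they cannot make an occupied socket read 1.

*Crashes.* Let $f_j$ be the first slot written by sweep $j$. The void pair can read 1 only in unwritten slots, so $|f_{j+2}|\ge|f_j|+4$. Hence $|f_j|\ge r+2g+2j+1$.

Nonzero data of row $j$ lies in the slots $|i|\le r+j+2$. On its starting side, sweep $j$ therefore writes margin 1 in all its slots with
$$r+j+1\le|i|<r+2g+2j+1.$$
There are at least $g+\lfloor j/2\rfloor$ such slots, and sweep $j+1$ meets them before $f_j$. It crashes only if all their sites belong to $E_0$. The probability that any sweep crashes is thus at most
$$\sum_{j\ge0}p^{g+\lfloor j/2\rfloor}\le4p^g\le\varepsilon/4.$$

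*Progress.* Suppose there is no crash. In trusting mode, sites outside $E_0$ are read correctly. After a margin reads 1, all remaining slots of that row hold zero data, so leaving mode loses nothing. Both successors of every site read as nonzero are written.

By induction, the values used are at least those of $c_0$ until the sweeper answers. On the event of Lemma 4, it answers within $R=t\,\mathrm{polylog}(t/\varepsilon)$ sweeps. Enlarge $R$ so that $R\ge r+g$.

*Size.* An *overshoot* is an unwritten slot whose void pair reads 0. Each sweep ends after two successful reads of unwritten slots. So more than $j$ overshoots in the first $j$ sweeps requires $j+1$ failures among $3j$ independent trials, and
$$\Pr[\text{more than } j \text{ overshoots in the first } j \text{ sweeps}]\le p\,(8p)^j.\tag{3}$$
In particular, every sweep ends almost surely. For $j=R$ the bound is at most $\varepsilon/4$. Outside that event, the first $R$ sweeps fit in a square of side $O(R)$, together with the losing branches of their races.

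The failure probabilities add up to at most $\varepsilon/2+\varepsilon/4+\varepsilon/4$. ∎

## 8 Reaching Probability One

A sweeper fails with positive probability. To prove Theorem 1 we add a *supervisor*, a walker that cannot crash and that launches fresh sweepers at increasing intervals. Its own reading errors do not affect soundness.

### 8.1 The supervisor

The supervisor is reflected top to bottom, so its sweeps descend. Its slots have the same width as the sweeper's, and it uses dips only within races. Each written slot holds a void bit, always 0, and one of the colours red and blue in one-hot form. In this section, distances are counted in written slots.

Let $W$ be a large constant. The supervisor grows from a single tile and writes a short hard-coded row, red in the west and blue in the east. It then repeats *rounds*, each consisting of an eastward and a westward sweep.

- After the void pair first reads 1, a sweep writes $W$ more slots and turns.
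- An eastward sweep writes red until it first reads blue. It then writes $3W$ more red slots, and blue afterwards.
- A westward sweep writes blue until it first reads red or void, and red afterwards.
- An eastward sweep that turns without having written blue is a *tick*. The westward sweep after a tick ignores red.

A round waits at most four times for a bit that is actually 1. Its *delay* is the number of failed reads during those waits. The delays are dominated by independent sums of four geometric variables of mean at most $2p$.

In a round of delay $d$, each end of the row moves outward by at least $W$ and at most $W+O(1+d)$. The boundary between the colours moves east by $3W\pm O(1+d)$, except that a tick resets it to within $O(W)$ of the west end.

By Chernoff bounds there are constants $c,C>0$ and a random index $i_0$ with an exponential tail such that, for all $i\ge i_0$:

- the first $i$ rounds have total delay at most $i$ and take time at most $Ci^2$;
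- the rounds between $i$ and $3i/2$ take time at least $ci^2$.

Suppose that consecutive ticks occur in rounds $i\ge i_0$ and $i'$. In between, the colour boundary crosses the whole row, so
$$3W(i'-i)=W(i'+i)\pm O(i'+W),$$
where the implied constant does not depend on $W$. Taking $W$ large, and $i_0$ at least a large constant, gives
$$3i/2\le i'\le3i.\tag{4}$$
The same calculation, with the boundary starting anywhere, shows that for every $i\ge i_0$ a tick occurs between rounds $i$ and $3i$.

### 8.2 Proof of Theorem 1

At each tick, the first tile of the supervisor's turn also starts a branch. This branch continues east for $W$ slots and lays down the seed of Theorem 3 for $\varepsilon=1/100$. A sweeper then grows upward from it. Hard-coding this seed takes $n\,\mathrm{polylog}\,n$ tile types.

The system is sound, because the soundness argument of Section 7.2 tolerates obstacles. A sweeper never places a tile below the line from which it was launched, so it never obstructs the supervisor's path.

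Give every walker its own clocks, and condition on those of the supervisor. Let $R=t\,\mathrm{polylog}\,t$ be as in Section 7.2. Call a sweeper *good* if, running alone, it would do all of the following:

1. answer within $R$ sweeps;
2. have at most $j$ overshoots in its first $j$ sweeps, for every $j$;
3. answer within time $C'R^2$ of its launch.

Take $C'$ large. By Theorem 3, inequality (3), and Markov's inequality for the sum of the $O(R^2)$ relevant clocks, each sweeper is good with probability at least $19/20$. These events are independent.

Let $i_1=\max\{3i_0,C''R\}$ for a large constant $C''$. A good sweeper launched in a round $i\ge i_1$ is undisturbed until it answers.

- **By the supervisor.** At $j$ lines above the launch, the supervisor's tiles lie at least $Wj/2$ slots west of the launch point. The sweeper starts $W$ slots east of that point and spreads by $O(j+1)$ slots, with a constant independent of $W$.
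- **By earlier sweepers.** By (4), they were launched by round $2i/3$. They lie more than $R+1$ lines above this launch.
- **By later sweepers.** By (4), none is launched for a time $ci^2>C'R^2$.

The $l$-th tick from round $i_1$ onward occurs by round $3^li_1$, and hence by time $C9^li_1^2$. Some such tick almost surely launches a good sweeper. The expected time of the first answer is at most
$$C'R^2+C\,\mathbb E[i_1^2]\sum_{l\ge1}9^l\,20^{-(l-1)}=O(R^2).\qquad∎$$

## 9 Aperiodic Shapes and Fractal Patterns

We prove Theorem 4. Take the sweeper for a machine that never halts, with any fixed input, and hard-code its seed so that it grows from one tile. Add to each slot a *spare* pair, always crossed by a flat.

Call sweep $j$ *marked* if sweep $j-1$ read a paint flag. The walker knows this when sweep $j$ begins. By Lemma 2 and Section 7.2, only sweeps $j\in A+2$ can be marked. With probability at least $1-\varepsilon$ there is no crash and, by Lemma 4, all those sweeps are marked.

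We add two kinds of branch.

- **Rays.** From both ends of each sweep, an infinite ray continues outward along its base line. The ray remembers whether the sweep is marked, and its own position within a slot.
- **Spurs.** Each tile on a base line grows $H-2$ tiles upward, unless those cells belong to a tower, race or turn. It also grows one tile downward, unless that cell belongs to its own dip or turn. On marked lines, the upward spurs of the spare pairs are omitted.

These branches never obstruct a move. Rays lie beyond the ends of their sweep, and upward spurs stop below the sockets. A downward spur enters only a socket that no dip uses, and it does so after the previous sweep's towers are complete.

Suppose there is no crash and exactly the sweeps in $A+2$ are marked. Every base line is then filled. Every socket cell is filled by a tower, dip, turn or downward spur. The remaining cells between base lines are filled by moves and upward spurs, except where spurs were omitted. Losing branches of races fill all their cells off the base line. So the outcome has domain
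$$S=\{(x,y):y\ge-1\}\setminus\{(x,y): x\text{ lies in a spare pair},\ 1\le y-jH\le H-2\text{ for some }j\in A+2\}.$$

Colour black the tiles on marked base lines. They always lie in $P=\mathbb Z\times H(A+2)$, and on the event above they fill it.

The set $A$ has $\Theta(R^\alpha)$ elements below $R$ for large $R$, so $P$ has ζ-dimension $1+\alpha$. In a spare column, the missing cells with $y\ge0$ form an infinite set of density zero. Every column of a semilinear set is ultimately periodic, so $S$ is not semilinear. ∎

## 10 Open Questions

A scheduler that makes every dip lose its race drives our walkers into periodic behaviour. Such assembly sequences have probability zero, but they are why our results are consistent with the pumping lemma of [13]. Does every temperature 1 system in the plane, directed or not, have a semilinear terminal assembly? By Theorem 2, a proof could not always choose a finite one computably, even for systems that stop almost surely.

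Theorem 4 allows a small probability of failure. Can a non-semilinear shape be obtained with probability exactly 1? Our fractal is also painted inside a dense shape. Can any of the connected fractals of [4] be strictly assembled at temperature 1 with positive probability?

Finally, the system of Theorem 1 is fast and that of Theorem 2 stops. Can a sound system answer and stop with probability 1, after polynomially many attachments in expectation?
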